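\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\aq}{/\!\!/}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\SL}{\mathrm{SL}(3,\C)}
\newcommand{\GLr}{\mathrm{GL}(r,\C)}
\newcommand{\gl}{\mathfrak{gl}(3,\C)}
\newcommand{\F}{\mathtt{F}}
\newcommand{\W}{\mathcal{W}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Minimal Coordinates by Hand]{Minimal Coordinates for $\SL$ Character Varieties of Free Groups, by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lawton's theorem on the minimal generators of the coordinate ring of the $\SL$ character variety of a free group. The proof needs no machine computation. It includes the theorem of Abeasis and Pittaluga on invariants of $3\times3$ matrices, gives explicit words, and establishes minimality among all generating sets.
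\end{abstract}

\maketitle

\section{Introduction}

Our aim is to find, by an argument that can be checked with pencil and paper, the smallest affine space containing an $\SL$ character variety of a free group.

Let $\F_r$ be the free group on $x_1,\dots,x_r$, let $\X_r=\mathrm{Hom}(\F_r,\SL)\aq\SL$, and put
$$N_r=\frac{r}{240}\left(5r^5+19r^4-5r^3+65r^2+396\right).$$
We write down a set $\W_r\subset\F_r$ of $N_r$ words and prove the following theorem of Lawton \cite{La}.

\begin{thm}\label{thm:embed}
The map $[\rho]\mapsto(\tr\rho(w))_{w\in\W_r}$ is a closed embedding $\X_r\to\C^{N_r}$. There is no closed embedding $\X_r\to\C^N$ with $N<N_r$.
\end{thm}

The rest of this section fixes notation, reviews earlier work and states the main theorem. Section \ref{sec:transfer} reduces the problem to finding a basis for the space of invariants of arbitrary $3\times3$ matrices modulo products. Section \ref{sec:main} finds that basis: first the types of words, then the number of each type, and finally the words themselves.

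\subsection{Quotients and Traces}

Let $X_1,\dots,X_r$ be generic $3\times 3$ matrices, and let $R=\C[\gl^{\times r}]^{\SL}$ be their ring of conjugation invariants. We use two standard facts about it.

\begin{enumerate}
\item[(A)] The ring $R$ is generated by the traces of nonempty words in the $X_i$. This is the first fundamental theorem \cite{Pr}.
\item[(B)] Restriction to $\SL^{\times r}$ gives
$$\C[\X_r]=R/(\det X_1-1,\dots,\det X_r-1).$$
This follows from $\C[\SL]=\C[\gl]/(\det-1)$ by applying the Reynolds operator of $\SL$; see \cite{Do}.
\end{enumerate}

Let $R^+$ be the ideal of invariants without constant term, and set
$$Q=R^+/(R^+)^2.$$
Let $A$ be the free associative algebra on the letters $x_1,\dots,x_r$, and let $A^+$ be the span of the nonempty words. For $a\in A^+$, write $\cl{a}\in Q$ for the class of $\tr a(X_1,\dots,X_r)$. These classes span $Q$ by (A), and $\cl{ab}=\cl{ba}$.

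A substitution $x_i\mapsto a_i\in A^+$ induces an endomorphism of $R$ that preserves $R^+$. It therefore acts linearly on $Q$. In particular, \emph{a class is nonzero if some substitution turns it into a nonzero class}.

\subsection{Weights}

The invertible linear substitutions make $Q$ a $\GLr$-module. We write $Q^n$ for its part of degree $n$, and $Q_\mu$ for its part of weight (multidegree) $\mu$. The \emph{shape} of a weight is the partition formed by its nonzero entries. The space $Q_\mu$ involves only the letters that occur in $\mu$. So, up to renaming letters, it depends only on the shape of $\mu$, and not on $r$.

We use the following textbook facts \cite[Chapters 2, 7 and 8]{Fu}.

\begin{enumerate}
\item[(C)] A polynomial $\GLr$-module is a direct sum of irreducible modules $L_\lambda$, indexed by partitions with at most $r$ parts. A nonzero vector of weight $\lambda$ that is killed by the raising operators generates a copy of $L_\lambda$. On $Q$ the raising operators are induced by the derivations $x_{i+1}\mapsto x_i$ of $A$.
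\item[(D)] The weight $\mu$ has multiplicity $K_{\lambda\mu}$ in $L_\lambda$, where $K_{\lambda\mu}$ counts the semistandard tableaux of shape $\lambda$ and content $\mu$. For partitions $\lambda,\mu$ of $n$, this number is positive exactly when $\lambda$ dominates $\mu$.
\item[(E)] For $\lambda$ a partition of $n\le r$, the weight $(1^n)$ space of $L_\lambda$ is the irreducible $S_n$-module indexed by $\lambda$. If $\lambda$ is $(2,1^{n-2})$ or $(1^n)$, then by the branching rule this space contains a nonzero vector that is alternating under $S_{n-1}$.
\end{enumerate}

\subsection{Earlier Work}

Abeasis and Pittaluga \cite{AP} decomposed the $\GLr$-module $Q$ with the help of a computer. Lawton \cite{La} took their result as the source of minimality. He then eliminated generators type by type, the largest step being a machine computation of the rank of a $120\times120$ matrix. Lopatin \cite{Lo} obtained minimal generators for $R$ from a basis of the relatively free algebra with the identity $x^3=0$; in characteristic zero, the largest components of that basis were also found by computer. Benanti and Drensky \cite{BD} studied the closely related characters of the low-degree consequences of nil identities. Gongopadhyay and Lawton \cite[Proposition 3.3]{GL} proved that the generators of \cite{La} are minimal in number among all generating sets. They used the tangent space at the trivial representation, as Przytycki and Sikora \cite{PS} had done for $\mathrm{SL}(2,\C)$.

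We assume none of these results, but we borrow several ideas. Proposition \ref{prop:min} is a shortened form of the tangent space argument. The reductions of Section \ref{sec:types} are classical, and versions of them appear in \cite{La,Lo}. Among them, the degree bound goes back to Dubnov \cite{Du}, the double sum is Higman's \cite{Hi}, and the parity argument for the standard polynomial is familiar from proofs of the Amitsur--Levitzki theorem \cite{Ro}. Evaluation at a diagonal matrix and a cycle of matrix units, used in Lemma \ref{lem:phi}, is familiar from Formanek's work on central polynomials \cite{Fo}. The nonvanishing of the class $\theta_0$ below corresponds to Kuzmin's lower bound \cite{Ku} for $3\times3$ matrices.

The simplification lies in Section \ref{sec:count}, and rests on two observations. First, a single linear functional in degree $6$ detects every irreducible summand of $Q$ in degrees $4$, $5$ and $6$. Second, to exclude further summands it suffices to examine, in each of these degrees, one weight space spanned by at most four words and one alternating sum.

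\subsection{Main Results}

In Table \ref{tab:main}, different capital letters stand for different members of $\{X_1,\dots,X_r\}$, now of determinant $1$. The shape of a form records the degrees of its letters, an inverse being given degree $2$. The last two columns are explained at the end of Section \ref{sec:count}.

\begin{thm}[Lawton]\label{thm:main}
The ring $\C[\X_r]$ is generated by a set of traces whose forms and numbers are those in the first two columns of Table \ref{tab:main}. No generating set of $\C[\X_r]$ has fewer elements.
\end{thm}

\begin{table}[!ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|r|l|c|c|}
\hline
Form & Number & Shape $\mu$ & $a_\mu$ & $\dim Q_\mu$\\
\hline
$\tr(X)$ & $\binom r1$ & $(1)$ & $1$ & $1$\\
$\tr(X^{-1})$ & $\binom r1$ & $(2)$ & $1$ & $1$\\
\hline
$\tr(XY)$ & $\binom r2$ & $(1,1)$ & $1$ & $1$\\
$\tr(XY^{-1})$ & $2\binom r2$ & $(2,1)$ & $2$ & $1+0$\\
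$\tr(X^{-1}Y^{-1})$ & $\binom r2$ & $(2,2)$ & $1$ & $1+0$\\
$\tr(XYX^{-1}Y^{-1})$ & $\binom r2$ & $(3,3)$ & $1$ & $1+0$\\
\hline
$\tr(XYZ)$ & $2\binom r3$ & $(1^3)$ & $1$ & $1+1$\\
$\tr(XYZ^{-1})$ & $6\binom r3$ & $(2,1,1)$ & $3$ & $1+1$\\
$\tr(XYZY^{-1})$ & $3\binom r3$ & $(3,1,1)$ & $3$ & $1+0+0$\\
$\tr(XY^{-1}Z^{-1})$ & $6\binom r3$ & $(2,2,1)$ & $3$ & $1+1+0$\\
$\tr(XYZ^{-1}Y^{-1})$ & $6\binom r3$ & $(3,2,1)$ & $6$ & $1+0$\\
$\tr(X^{-1}Y^{-1}Z^{-1})$ & $\binom r3$ & $(2,2,2)$ & $1$ & $1+0$\\
\hline
$\tr(WXYZ)$ & $5\binom r4$ & $(1^4)$ & $1$ & $2+3$\\
$\tr(WXYZ^{-1})$ & $20\binom r4$ & $(2,1^3)$ & $4$ & $3+2+0$\\
$\tr(WXY^{-1}Z^{-1})$ & $18\binom r4$ & $(2,2,1,1)$ & $6$ & $2+1$\\
$\tr(WXYZY^{-1})$ & $8\binom r4$ & $(3,1^3)$ & $4$ & $1+1$\\
\hline
$\tr(UVWXY)$ & $12\binom r5$ & $(1^5)$ & $1$ & $6+5+1$\\
$\tr(VWXYZ^{-1})$ & $35\binom r5$ & $(2,1^4)$ & $5$ & $3+4$\\
\hline
$\tr(UVWXYZ)$ & $15\binom r6$ & $(1^6)$ & $1$ & $5+10$\\
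\hline
\end{tabular}
\medskip
\caption{The minimal generators of $\C[\X_r]$.}\label{tab:main}
\end{table}

\begin{cor}\label{cor:N}
The least number of generators of $\C[\X_r]$ is $N_r$. This is also the least $N$ for which there is a closed embedding $\X_r\to\C^N$.
\end{cor}

\begin{proof}
The second column of the table sums to
$$2\binom r1+5\binom r2+24\binom r3+51\binom r4+47\binom r5+15\binom r6=N_r.$$
A morphism $\X_r\to\C^N$ is a closed embedding exactly when its $N$ coordinates generate $\C[\X_r]$.
\end{proof}

Theorem \ref{thm:embed} follows once the words are named, which is done in Section \ref{sec:words}.

\section{From $\gl^{\times r}\aq\SL$ to $\SL^{\times r}\aq\SL$}\label{sec:transfer}

\subsection{Transferring Generators}

For a nontrivial reduced word $w\in\F_r$, let $w^+\in A^+$ be obtained by replacing each $x_i^{-1}$ with $x_i^2$.

\begin{prop}\label{prop:gen}
Suppose that the classes $\cl{w^+}$, $w\in\W$, together with $\cl{x_1^3},\dots,\cl{x_r^3}$, span $Q$. Then the traces of the words in $\W$ generate $\C[\X_r]$.
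\end{prop}

\begin{proof}
The adjugate of a $3\times3$ matrix $X$ is
$$X^2-\tr(X)X+\kappa(X)I,\qquad \kappa(X)=\tfrac12\big(\tr(X)^2-\tr(X^2)\big).$$
Let $t_w\in R$ be the trace of $w$ with each inverse replaced by the adjugate. It is homogeneous, and it restricts to the trace of $w$ on $\X_r$. Expanding shows that its class in $Q$ is $\cl{w^+}$, except that the class is $-\frac12\cl{w^+}$ when $w=x_i^{-1}$. By Newton's formula, the class of $\det X_i$ is $\frac13\cl{x_i^3}$.

Homogeneous elements whose classes span $Q$ generate $R$, by induction on the degree. So the $t_w$ and the $\det X_i$ generate $R$. Now apply (B).
\end{proof}

\subsection{Transferring Minimality}

\begin{prop}\label{prop:min}
Every generating set of $\C[\X_r]$ has at least $\dim Q-r$ elements.
\end{prop}

\begin{proof}
Let $\mathfrak m\subset R$ be the ideal of invariants vanishing at $(I,\dots,I)$. The translation $X_i\mapsto X_i-I$ commutes with conjugation. It therefore gives an automorphism of $R$ carrying $R^+$ to $\mathfrak m$, so $\dim\mathfrak m/\mathfrak m^2=\dim Q$.

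Let $\mathfrak n$ be the image of $\mathfrak m$ in $\C[\X_r]$. By (B), $\mathfrak n/\mathfrak n^2$ is the quotient of $\mathfrak m/\mathfrak m^2$ by the span of the $r$ elements $\det X_i-1$. Hence $\dim\mathfrak n/\mathfrak n^2\ge\dim Q-r$. Finally, any generators of $\C[\X_r]$, after subtracting their values at $(I,\dots,I)$, span $\mathfrak n/\mathfrak n^2$.
\end{proof}

\section{Reductions and Minimal Generators}\label{sec:main}

Since $Q_\mu$ does not depend on $r$, we may assume $r\ge6$ while computing it.

\subsection{First Step: The Types of Generators}\label{sec:types}

Let $\sym(a,b,c)$ be the sum of the six products of $a,b,c$, and let
$$s_k(a_1,\dots,a_k)=\sum_{\sigma\in S_k}\sgn(\sigma)\,a_{\sigma(1)}\cdots a_{\sigma(k)}.$$

\begin{lem}\label{lem:rel}
For all $a,b,c,d,a_1,\dots,a_7\in A^+$,
\begin{gather}
\cl{a^3b}=0,\qquad \cl{\sym(a,b,c)\,d}=0,\label{r:cube}\\
\cl{abac}=-\cl{a^2bc}-\cl{ba^2c},\label{r:merge}\\
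\cl{baca^2}=-\cl{caba^2},\label{r:swap}\\
\cl{a^2bc^2d}=0,\label{r:squares}\\
\cl{s_5(a_1,\dots,a_5)\,b}=0,\label{r:s5}\\
\cl{a_1\cdots a_7}=0.\label{r:seven}
\end{gather}
\end{lem}

\begin{proof}
Write $f\equiv0$ if $\cl{fg}=0$ for all $g\in A^+$. Since the trace is cyclic, such elements $f$ form a two-sided ideal of $A$. Multiply the Cayley--Hamilton equation of $a$ by $g$ and take traces. This shows $a^3\equiv0$. Polarizing gives
$$\sym(a,b,c)\equiv0,\qquad a^2b+aba+ba^2\equiv0,$$
which proves \eqref{r:cube} and \eqref{r:merge}. Multiplying the last congruence by $a$ gives $a^2ba+aba^2\equiv0$, which is \eqref{r:swap}.

For \eqref{r:squares}, consider $\sum_{i,j=0}^2a^i\,b\,c^j\,a^{2-i}\,c^{2-j}$. For each fixed $j$, the sum over $i$ is $\equiv0$. For fixed $i<2$, the sum over $j$ is $\equiv0$, while for $i=2$ it equals $3a^2bc^2$. So $a^2bc^2\equiv0$.

For \eqref{r:s5}, note that each term of $\sym(a_1a_2,a_3a_4,a_5)$ is an even rearrangement of $a_1\cdots a_5$. Alternating over $S_5$ therefore gives $6s_5\equiv0$.

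For \eqref{r:seven}, polarize $a^2bc^2\equiv0$ to get $a^2b(uv+vu)\equiv0$ for all $b,u,v\in A^+$. Then
$$a^2b\,uvw\equiv-a^2b\,vuw\equiv a^2b\,vwu\equiv-a^2b\,uvw,$$
where the last step exchanges $vw$ with $u$. Thus $a^2buvw\equiv0$, and $\cl{a^2a_3\cdots a_7}=0$. It follows that $\cl{a_1\cdots a_7}$ is skew in $a_1,a_2$, and hence alternating by cyclicity. So it equals $\frac1{120}\cl{s_5(a_1,\dots,a_5)\,a_6a_7}=0$.
\end{proof}

\begin{lem}\label{lem:types}
If $\mu$ is a shape in Table \ref{tab:main}, then $Q_\mu$ is spanned by the classes $\cl{w^+}$ of weight $\mu$ with $w$ of the form listed there. Also $Q_{(3)}$ is spanned by $\cl{x_1^3}$. For all other shapes $Q_\mu=0$; in particular this holds for $(3,1)$, for $(3,2)$, and whenever $\mu_1\ge4$.
\end{lem}

\begin{proof}
By \eqref{r:seven} we need only words of length at most $6$. View a word as a cyclic sequence of \emph{blocks}, each a single letter or the square of a letter. Suppose that two single blocks are the same letter $x$. If they are neighbours, merge them into $x^2$. Otherwise the word is $xbxc$, with $b$ and $c$ nonempty products of blocks, and \eqref{r:merge} replaces it by words with fewer blocks. So we may assume that the single blocks are distinct letters.

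By \eqref{r:squares}, the class vanishes unless every two squares are neighbours. By \eqref{r:cube}, it vanishes if a block $x^2$ has $x$ or $x^2$ as a neighbour, except for the word $x^3$ itself. Hence, in a word with nonzero class, no letter occurs more than three times.

If no letter occurs three times, rotate the squares to the end of the word. This gives the fifteen forms whose shapes have all parts at most $2$.

If $x$ occurs three times and the word is not $x^3$, then the word is $bxcx^2$. Here $b$ and $c$ are nonempty products of blocks, of total length at most $3$, and \eqref{r:swap} allows us to exchange them. This leaves
$$yxzx^2,\qquad yzxtx^2,\qquad zxy^2x^2,\qquad yxy^2x^2,$$
with $x,y,z,t$ distinct letters. These are the remaining four forms.
\end{proof}

\subsection{Second Step: The Number of Each Type}\label{sec:count}

From now on $x,y,z,t,u$ denote $x_1,\dots,x_5$. For $i+j+k=3$, let $\varepsilon_{ijk}$ be the sign of $(i,j,k)$ if it is a permutation of $(0,1,2)$, and $0$ otherwise.

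\begin{lem}\label{lem:phi}
There is a linear functional $\phi$ on $Q_{(3,1,1,1)}$ such that
$$\phi\cl{y\,x^i\,z\,x^j\,t\,x^k}=\varepsilon_{ijk},\qquad \phi\cl{y\,x^i\,t\,x^j\,z\,x^k}=0\qquad(i+j+k=3).$$
\end{lem}

\begin{proof}
Evaluate an invariant of weight $(3,1,1,1)$ at the diagonal matrix and matrix units
$$X_1=\mathrm{diag}(\xi_1,\xi_2,\xi_3),\quad X_2=E_{31},\quad X_3=E_{12},\quad X_4=E_{23}.$$
Then antisymmetrize the resulting cubic in $\xi_1,\xi_2,\xi_3$. We obtain a scalar multiple of the antisymmetrization of $\xi_2\xi_3^2$; let $\phi$ be that scalar. The two traces in the statement evaluate to $\xi_1^i\xi_2^j\xi_3^k$ and to $0$, so $\phi$ has the stated values.

It remains to show that $\phi$ kills every product of two or more traces. A trace containing just one or two of the three matrix units evaluates to zero. So a product with nonzero value has a factor $\tr(X_1^m)$ with $m\geq1$. Its value is then a symmetric polynomial times a polynomial of degree less than $3$, and so it antisymmetrizes to zero.
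\end{proof}

Put $\theta(a,b,c)=\cl{ab\,x\,c\,x^2}$. By Lemma \ref{lem:phi}, $\phi$ takes the value $1$ on $\theta(a,b,c)$ when $(a,b,c)$ is an even permutation of $(y,z,t)$, and the value $0$ when it is an odd one. Let $\theta_+$ be the sum of these six classes and $\theta_-$ their signed sum. Then $\phi(\theta_\pm)=3$. Since $\theta_+$ is the polarization of $\theta_0=\theta(y,y,y)$, we conclude that
$$\theta_-\ne0\qquad\text{and}\qquad\theta_0=\cl{y^2xyx^2}\ne0.$$

\begin{prop}[Abeasis--Pittaluga]\label{prop:AP}
The nonzero graded parts of $Q$ are
\begin{align*}
Q^1&=L_{(1)}, & Q^4&=L_{(2,2)}\oplus L_{(2,1,1)},\\
Q^2&=L_{(2)}, & Q^5&=L_{(3,1,1)}\oplus L_{(2,2,1)}\oplus L_{(1^5)},\\
Q^3&=L_{(3)}\oplus L_{(1^3)}, & Q^6&=L_{(3,3)}\oplus L_{(3,1^3)}.
\end{align*}
\end{prop}

\begin{proof}
By \eqref{r:seven}, $Q^n=0$ for $n\ge7$.

\emph{The summands listed in degrees $4,5,6$ occur.} Each class $v_\lambda$ below is nonzero, because the given substitution makes it nonzero.
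\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}
\hline
$\lambda$ & $v_\lambda$ & Substitution & Result\\
\hline
$(2,2)$ & $\cl{x^2y^2}$ & $y\mapsto y^2+xy$ & $\theta_0$\\
$(2,1,1)$ & $\cl{x^2(yz-zy)}$ & $y\mapsto y^2,\ z\mapsto xy$ & $\theta_0$\\
$(3,1,1)$ & $\cl{yxzx^2}$ & $y\mapsto y^2,\ z\mapsto y$ & $\theta_0$\\
$(2,2,1)$ & $\cl{(x^2y^2+y^2x^2)z}$ & $z\mapsto xy$ & $\theta_0$\\
$(1^5)$ & $\cl{s_4(x,y,z,t)\,u}$ & $u\mapsto x^2$ & $2\theta_-$\\
$(3,3)$ & $\theta_0$ & none & $\theta_0$\\
$(3,1^3)$ & $\theta_-$ & none & $\theta_-$\\
\hline
\end{tabular}
\end{center}
In the first four rows, every term other than $\theta_0$ contains a cube and vanishes by \eqref{r:cube}. In the fifth row, $s_4(x,y,z,t)$ is the signed sum of $xabc-axbc+abxc-abcx$ over the permutations $(a,b,c)$ of $(y,z,t)$. By \eqref{r:cube} and \eqref{r:swap},
$$\cl{(xabc-axbc+abxc-abcx)\,x^2}=\theta(b,c,a)+\theta(a,b,c),$$
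and the signed sum of these is $2\theta_-$.

Each $v_\lambda$ is killed by the raising operators. The class $v_{(1^5)}=\frac15\cl{s_5(x,y,z,t,u)}$ is alternating in all its letters, $v_{(3,1^3)}$ is alternating in $y,z,t$, and $v_{(2,1,1)}$ is alternating in $y,z$. Apart from the operator $y\mapsto x$ applied to $v_{(2,2,1)}$, every case not settled by alternation lands in a weight space that is zero by Lemma \ref{lem:types}. That one case gives $\cl{(x^2yx+xyx^2)z}$, which is zero by \eqref{r:swap}. By (C), for $n=4,5,6$ the module $Q^n$ contains a submodule $P$ with the stated decomposition.

\emph{Nothing else occurs in degrees $4,5,6$.} Write $Q^n=P\oplus P'$, and let $\nu=(2,2,1^{n-4})$. For $n=4,5,6$, Lemma \ref{lem:types} shows that $Q_\nu$ is spanned by $1$, $2$ and $4$ words respectively. When $n=6$, applying \eqref{r:squares} to $\cl{\sym(z,t,x^2)\,y^2}=0$ gives the relation
\begin{equation}\label{r:four}
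\cl{(zt+tz)(x^2y^2+y^2x^2)}=0
\end{equation}
among the four words. Hence $\dim Q_\nu\le1,2,3$ respectively. By (D), the weight $\nu$ already has multiplicity $1+0$, $1+1+0$ and $2+1$ in $P$. So it does not occur in $P'$. Every partition of $n$ with at most $n-2$ parts dominates $\nu$, so by (D) the only possible summands of $P'$ are $L_{(2,1^{n-2})}$ and $L_{(1^n)}$.

By (E), if $P'\neq0$ then $P'$ contains a nonzero class of weight $(1^n)$ that is alternating in $x_1,\dots,x_{n-1}$. Rotating $x_n$ to the end of each word shows that every such class in $Q$ is a multiple of
$$\cl{s_{n-1}(x_1,\dots,x_{n-1})\,x_n}.$$
For $n=6$ this is zero by \eqref{r:s5}. For $n=4,5$ it lies in $P$, since by (E) the summand $L_{(2,1,1)}$ or $L_{(1^5)}$ of $P$ contains a nonzero multiple of it. Hence $P'=0$.

\emph{Degrees $1,2,3$.} Here $Q^n$ is a quotient of the space of cyclic words of length $n$, which is $L_{(1)}$, $L_{(2)}$ or $L_{(3)}\oplus L_{(1^3)}$. The classes $\cl{x},\cl{x^2},\cl{x^3}$ are nonzero because the first three power sums in three variables are algebraically independent. The alternating class $\cl{x(yz-zy)}$ is nonzero because $x\mapsto x^2$ sends it to $v_{(2,1,1)}$. So all four summands survive.
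\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (D), $\dim Q_\mu$ is the sum of the $K_{\lambda\mu}$ over the summands $L_\lambda$ in Proposition \ref{prop:AP}. These tableau counts form the last column of Table \ref{tab:main}, in the order in which the summands are listed.

For each weight whose shape is in the table, Lemma \ref{lem:types} lets us choose $\dim Q_\mu$ words $w$ of the listed form whose classes $\cl{w^+}$ are a basis of $Q_\mu$. Let $\W_r$ consist of all the chosen words. A shape $\mu$ with $k$ parts is the shape of $a_\mu\binom rk$ weights, where $a_\mu$ is the number of distinct orderings of its parts. So $\W_r$ contains $a_\mu\dim Q_\mu\binom rk$ words of the corresponding form, and this is the second column of the table.

The classes $\cl{w^+}$, $w\in\W_r$, together with the $r$ classes $\cl{x_i^3}$, are a basis of $Q$. By Proposition \ref{prop:gen}, the traces of the words in $\W_r$ generate $\C[\X_r]$. By Proposition \ref{prop:min}, every generating set has at least $\dim Q-r=|\W_r|$ elements.
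\end{proof}

\subsection{Third Step: Explicit Words}\label{sec:words}

It remains to make the choice of $\W_r$ explicit. Fix a weight of shape $\mu$, and consider the words of that weight having the form listed in Table \ref{tab:main}, up to rotation. For sixteen of the nineteen shapes the choice is immediate.

\begin{itemize}
\item If $\dim Q_\mu=1$, take any one word. The candidates differ only by renaming letters, so all their classes are nonzero.
\item For $(1^3)$, $(2,1,1)$ and $(2,2,1)$ there are two words. Take both.
\item For $(1^4)$, $(2,1^3)$ and $(2,2,1,1)$ there are six, six and four words. Their classes sum to zero by \eqref{r:cube} or \eqref{r:four}. Omit any one.
\item For $(3,1^3)$ take $yzxtx^{-1}$ and $zyxtx^{-1}$. Their classes $\theta(y,z,t)$ and $\theta(z,y,t)$ are independent, because $\phi$ takes the values $1$ and $0$ on them and exchanging $y$ with $z$ exchanges them.
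\end{itemize}

\begin{rem}
In the arXiv version of \cite[Section 3.2]{La}, the sum of the last two traces is said to reduce to traces of shorter words. Their independence shows that it does not. The count $8\binom r4$ is not affected.
\end{rem}

For the other three shapes, abbreviate $x_i$ to $i$ and let $ijk$ run over the six orderings of $123$. Define sets of $7$ and $12$ words by
$$\mathcal B=\{1234\}\cup\{ij4k\},\qquad \mathcal B'=\mathcal B\cup\{i4jk\ :\ ijk\ne321\}.$$

\begin{prop}\label{prop:words}
The following choices of words $w$ give bases $\{\cl{w^+}\}$ of the corresponding weight spaces.
\begin{enumerate}
\item[$(i)$] Shape $(2,1^4)$: the words $b\,5^{-1}$ with $b\in\mathcal B$.
\item[$(ii)$] Shape $(1^5)$: the words $b\,5$ with $b\in\mathcal B'$.
\item[$(iii)$] Shape $(1^6)$: the words $b\,56$ with $b\in\mathcal B'$, and the words $ij4k65$ with $ijk\in\{123,231,312\}$.
\end{enumerate}
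\end{prop}

\begin{proof}
The dimensions are $7$, $12$ and $15$, so it suffices to prove independence. We begin with $(iii)$.

For distinct letters $p,q,s$, define a functional $\phi_{pqs}$ on $Q_{(1^6)}$ as follows: substitute $y,z,t$ for $p,q,s$, substitute $x$ for the other letters, and apply $\phi$. It vanishes on a word unless $p,q,s$ occur in that cyclic order. In that case its value is $\varepsilon$ of the lengths of the three gaps between them. Suppose that
$$\gamma\cl{123456}+\sum\alpha_{ijk}\cl{ij4k56}+\sum\beta_{ijk}\cl{i4jk56}+\sum\delta_j\cl{ij4k65}=0,$$
where $\beta_{321}=0$ and the last sum is over $ijk\in\{123,231,312\}$.

The functional $\phi_{j65}$ vanishes on every word here except the one with coefficient $\delta_j$, on which it equals $1$. So all $\delta_j=0$.

Next use triples $pqs$ from $\{1,2,3,4\}$. On a word $abcd56$ the only nonzero values are $\phi_{abd}=1$ and $\phi_{acd}=-1$, up to rotating the subscripts. Applying $\phi_{i4k}$ therefore gives
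$$\alpha_{231}-\beta_{231}=\gamma,\qquad\alpha_{321}-\beta_{321}=-\gamma,\qquad\alpha_{ijk}=\beta_{ijk}\ \text{ otherwise}.$$
Applying $\phi_{123}$ shows that the differences $\alpha_{ijk}-\beta_{ijk}$ for $ijk=123,231,312$ sum to zero. Hence $\gamma=0$ and $\alpha=\beta$.

Finally, $\phi_{ik5}$ equals $1$ on $ij4k56$ and $i4jk56$, equals $-1$ on $ik4j56$ and $ji4k56$, and vanishes on the other words of the first two sums. Thus
$$2\alpha_{ijk}=\alpha_{ikj}+\alpha_{jik}.$$
Exchanges of adjacent letters arrange the six orderings in a hexagon, and each value of $\alpha$ is the mean of its two neighbours. So $\alpha$ is constant. Since $\alpha_{321}=\beta_{321}=0$, all coefficients vanish. This proves $(iii)$.

The substitution $5\mapsto56$ takes the classes in $(ii)$ to twelve of those in $(iii)$, which proves $(ii)$. The functionals $\phi_{pqs}$ with $p,q,s\le4$ are also defined on the classes $\cl{abcd55}$, and take the same values as on $\cl{abcd56}$. The step that used them, with $\beta=0$, gives $\gamma=0$ and $\alpha=0$. This proves $(i)$.
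\end{proof}

Making these choices in every weight, with the letters renamed accordingly, gives the set $\W_r$. With Corollary \ref{cor:N}, this proves Theorem \ref{thm:embed}.

\end{document}
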